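# Spectral proof of twofold reentrance and window narrowing in a quasiperiodic trimer ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-chain simulations indicate that orbital cancellation delocalizes two bands of a quasiperiodic trimer ladder twice as the modulation grows. This behavior is proved here for the infinite coupled ladder, at the simulated parameters and at every larger molecular separation. For almost every phase, both lower bands are purely absolutely continuous throughout two explicit windows, while the third band is Anderson localized. All three bands are localized on explicit intervals before, between and after the windows. At the simulated parameters, interband coupling is proved to narrow both windows, the second by more than the first. At large separation, the mobility edges and the window contractions are obtained to leading order. The proofs compare one logarithmic determinant at a complex phase and at a biased hopping.

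## I. Introduction

A quasiperiodic potential can localize a particle without randomness. For typical frequency and phase, the Aubry–André (AA) chain with unit hopping and amplitude $a$ has absolutely continuous (AC) spectrum for $|a|<2$ and is localized for $|a|>2$ [1,2]. Deforming the potential makes the threshold depend on energy [3]. Avila's global theory describes such transitions through Lyapunov exponents (LEs) at complex phase, for one channel [4] and for several [5].

Localization need not be monotone in the modulation strength. Reentrance has been found numerically in dimerized chains [6] and observed in photonic quasicrystals [7]. Wang *et al.* [8] introduced a trimer ladder in which changing orbital weights cancel the projected potential twice. They found two high-participation windows in the two lower bands. Interband coupling narrowed both windows, and the second more strongly. These conclusions rest on finite lengths, finite times and a participation threshold.

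Analytical results on this kind of reentrance are recent. Chang *et al.* [9] derived a recovery criterion for dimer chains from the branches of the complexified LE and evaluated it numerically. Yildiz and Tanatar [10] proved reentrance by orbital cancellation in weakly coupled dimers. Their theorem gives one recovery interval, for about one third of one band, when a scale ratio is sufficiently small. It concerns LEs and does not determine the spectral type. It also does not cover their simulated parameters or locate the window edges.

The present work treats complete bands of the trimer ladder at the parameters of Ref. [8]. It establishes both recoveries, identifies the spectral type, and bounds the edges closely enough to order the two contractions.

Several ingredients come from earlier work. The biased determinant [11] and the interband self-energy were applied to this ladder in Ref. [8]. The relation between complex phase and dual exponents is a matrix form of the multiplicative Jensen formula [12]. Upper bounds at complex phase were used to prove subcriticality in Refs. [10,13], and lower bounds were used to prove positivity of the LE in Refs. [14,15]. The step from exponents to localization uses a theorem of Han and Schlag [16]. The new ingredient is a set of explicit criteria sharp enough to apply at finite separation.

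Section II defines the model, and Sec. III states the results. Section IV develops the determinant criteria, Sec. V applies them, and Sec. VI concludes. The appendices contain the derivations and the molecular data. Every number in the proofs is an elementary bound that can be checked with a calculator. No simulation is used.

## II. Model and molecular channels

### A. Ladder Hamiltonian

On $\ell^2(\mathbb Z;\mathbb C^3)$, the ladder of Ref. [8] is

$$
(H_\theta\psi)_m=\psi_{m+1}+\psi_{m-1}+[\Omega K+\lambda\cos x_m\,Q]\psi_m,\tag{1}
$$

$$
K=\begin{pmatrix}\lambda&0.6&0\\0.6&5&1.5\\0&1.5&17-\lambda\end{pmatrix},\qquad Q=\operatorname{diag}(1,-1,1).
$$

Here $x_m=\theta+m\vartheta$, $\vartheta=2\pi\omega$ and $\lambda>0$. The reference parameters are $\Omega=100$ and $\omega=(\sqrt5-1)/2$. The nonnegative LEs at energy $E$ are $\gamma_1\ge\gamma_2\ge\gamma_3$.

### B. Projected and residual modulation

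Let $k_1<k_2<k_3$ be the eigenvalues of $K$, and let $v_\alpha$ be the central-orbital component of the $\alpha$th normalized eigenvector. In this basis $Q=I-2vv^T$. Put $\mu_\alpha=\Omega k_\alpha$ and $\Delta_{\alpha\beta}=|\mu_\alpha-\mu_\beta|$. For a fixed channel $\alpha$, define

$$
e=E-\mu_\alpha,\quad q_\alpha=1-2v_\alpha^2,\quad a=\lambda q_\alpha,\quad A=|a|,\quad N=\sqrt{4+A^2}.
$$

The couplings to the other two channels are $w_\beta=-2\lambda v_\alpha v_\beta$, with $|w|^2=\lambda^2-A^2$. They enter through

$$
\Delta=\min_{\beta\ne\alpha}\Delta_{\alpha\beta},\qquad
\sigma(r)=\sum_{\beta\ne\alpha}\frac{w_\beta^2}{\Delta_{\alpha\beta}-r},\qquad
\kappa=\frac12\sum_{\beta\ne\alpha}\frac{w_\beta^2}{E-\mu_\beta}.\tag{2}
$$

Band $\alpha$ is the part of the spectrum with $|e|\le\lambda+2$. The three bands are disjoint in all cases below.

Dropping $w$ leaves three AA chains. Both lower chains have $A<2$ in the *projected windows* $(4.0880,5.1355)$ and $(11.5637,12.5195)$ [8].

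## III. Reentrant spectrum of the infinite ladder

Below, "AC" means purely absolutely continuous. "Localized" means pure point with exponentially decaying eigenfunctions.

**Theorem 1.** *Let $\Omega\ge100$, and let $\omega\in[1/4,3/4]$ be Diophantine. For each listed $\lambda$ and almost every $\theta$, the complete bands have the types in Table I. The exponent $\gamma_3$ vanishes throughout each AC band and is positive throughout each localized band.*

*Table I. Spectral type.*

| $\lambda$ | Bands 1 and 2 | Band 3 |
|---|---|---|
| $(0,1.95]$ | AC | AC |
| $[3,3.15]$ | localized | localized |
| $[4.2,5.04]$ | AC | localized |
| $[6,10.3]$ | localized | localized |
| $[11.85,12.25]$ | AC | localized |
| $[14,\infty)$ | localized | localized |

The table contains all six representative samples of Ref. [8]. By the Guarneri–Combes–Last bound [17], every nonzero state in an AC band has a time-averaged mean-square displacement growing at least quadratically in time.

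Let $W_1$ and $W_2$ be the maximal intervals of $\lambda$, containing $4.7$ and $12$ respectively, on which $\gamma_3=0$ throughout both lower bands. The *contraction* $\Gamma_j$ is the projected width minus the width of $W_j$.

**Theorem 2.** *At the reference parameters,*

$$
[4.2,5.04]\subset W_1\subset(4.10,5.12),\qquad [11.85,12.25]\subset W_2\subset(11.67,12.41).
$$

*Consequently $0.027<\Gamma_1<0.208$ and $\Gamma_2>0.215$.*

The sampled windows of Ref. [8], $[4.18,5.07]$ and $[11.72,12.365]$, lie between these inner and outer bounds.

**Theorem 3.** *Take $\omega$ as in Theorem 1, and fix a band and a compact range of $\lambda$ on which $A\ge1$. As $\Omega\to\infty$, uniformly on the band,*

$$
\gamma_3=\max\Big\{0,\ \log\frac A2+\frac{2\kappa e}{A^2}\Big\}+O(\Omega^{-2}).\tag{3}
$$

*There is a constant $M$ such that, for almost every $\theta$, the spectrum is AC where $A+\kappa e<2-M\Omega^{-2}$ and localized where $A+\kappa e>2+M\Omega^{-2}$.*

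*Consider a projected window edge at which one band has $A=2$ and $A'=dA/d\lambda\ne0$. The corresponding edge of $W_j$ lies further inward by*

$$
e_*|\kappa|/|A'|+O(\Omega^{-2}),\tag{4}
$$

*where $e_*$ is the norm of the critical AA operator and $\kappa$ is taken at $E=\mu_\alpha$.*

## IV. Determinant criteria

### A. Direct and dual exponents

Let $U$ be the shift and $Z$ multiplication by $\exp(ix_m)$. Let $\tau$ be the phase-averaged trace per cell, and put $\|X\|_2^2=\tau(X^\dagger X)$. With $y=\exp\epsilon$ and $z=\exp h$, set

$$
c=\tfrac12(yZ+y^{-1}Z^{-1}),\quad C=\cosh\epsilon,\quad T_h=zU+z^{-1}U^{-1},\quad T=T_0,
$$

$$
\mathcal D(\epsilon,h)=\tau\log|E-\Omega K-T_h-\lambda cQ|.
$$

Deninger's theorem [11] gives $\mathcal D=\sum_j\max\{\gamma_j(\epsilon),|h|\}$, as derived in Ref. [8]. Here $\gamma_j(\epsilon)$ are the exponents at complex phase.

The substitution $Z\to U$, $U\to Z^{-1}$ preserves $\tau$. It produces the dual ladder

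$$
(\widehat H_\varphi u)_n=\tfrac\lambda2Q(u_{n+1}+u_{n-1})+[\Omega K+2\cos(\varphi+n\vartheta)]u_n .
$$

Its hopping matrix is symmetric and invertible, so its exponents also form pairs $\pm\widehat\gamma_j$. Factoring out that matrix, the same identity gives $\mathcal D=3\log(\lambda/2)+\sum_j\max\{\widehat\gamma_j(h),|\epsilon|\}$. With all exponents now taken at real phase,

$$
\begin{aligned}
\mathcal D(0,h)-\mathcal D(0,0)&=\textstyle\sum_j(|h|-\gamma_j)_+,\\
\mathcal D(\epsilon,0)-\mathcal D(0,0)&=\textstyle\sum_j(|\epsilon|-\widehat\gamma_j)_+.
\end{aligned}\tag{5}
$$

**Proposition 1.** *Let $\omega$ be Diophantine, and consider the spectrum in an energy interval.*

*(a) If $\gamma_3>0$ and $\widehat\gamma_2>0$ there, it is localized for almost every $\theta$.*

*(b) If $\widehat\gamma_3>0$ and $\gamma_2>0$ there, then $\gamma_3=0$ and it is AC for almost every $\theta$.*

The proof is in Appendix A.

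### B. Elimination of the other channels

Call $(\epsilon,h)$ *admissible* if $r=|e|+2\cosh h+\lambda C<\Delta$. Let $Q'$ be the block of $Q$ on the other two channels, and let $D=\operatorname{diag}(E-\mu_\beta)$. Then $F'=D-T_h-\lambda cQ'$ is invertible, and the Schur complement is

$$
F=e-T_h-ac-cSc,\qquad S=w^TF'^{-1}w,\qquad \|S\|\le\sigma(r).\tag{6}
$$

The bound on $S$ is proved in Appendix B.

The following scaling property is used repeatedly. If $X$ is built from $yZ$ and $zU$ and $\|X\|<1$, then $\tau\log(1-X)$ is locally independent of $\epsilon$ and $h$. Indeed, it is holomorphic in both variables, and an imaginary shift of either is a trace-preserving automorphism.

In particular, $\tau\log|F'|$ is constant on the admissible set. Equation (5) therefore also holds for $\mathcal E=\tau\log|F|$. For admissible points with $\epsilon,h>0$, define

$$
\mathcal B=\mathcal E(\epsilon,0)-\epsilon,\qquad \delta=\mathcal E(0,h)-h .
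$$

**Proposition 2.** *(a) If $\mathcal B$ is locally constant in $\epsilon$, then $\widehat\gamma_2>0$ and $\gamma_3-\widehat\gamma_3\ge\mathcal B-\delta$.*

*(b) If $\delta$ is locally constant in $h$, then $\gamma_2>0$ and $\gamma_3-\widehat\gamma_3\le\mathcal B-\delta$.*

*Proof.* Equation (5) gives $\mathcal B\ge\mathcal E(0,0)-\widehat\gamma_3$ and $\delta\ge\mathcal E(0,0)-\gamma_3$. If $\mathcal B$ is locally constant, exactly one dual exponent lies below $\epsilon$, and the first inequality is an equality. This proves (a). Part (b) is symmetric. ∎

### C. Explicit bounds

The following lemmas are proved in Appendix B. They assume $\omega\in[1/4,3/4]$ and concern energies in the chosen band. Several use the separation condition

$$
\Delta\ge\max\{115,\,23\lambda\}.\tag{7}
$$

**Lemma 1 (biased point).** *Under (7), take $z=\Delta/2$. Then $\delta$ is locally constant and $\exp(-2|\delta|)\ge1-6.5\,\sigma(0)/\Delta$. In particular, $|\delta|<0.0062$.*

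**Lemma 2 (extended band).** *Assume (7), $\sigma\ge\sigma(5)$, $N+1.1\sigma\le3$, $y\ge5$ and $C<22$. Proposition 1(b) applies to the whole band if*

$$
\Phi=\frac{(N+\frac23\sigma)^2+2}{y^2}+1.002\Big(\frac A2+\frac\sigma{55}\Big)^2+0.063\,\sigma^2y^2+\frac{\sigma^2C^6}{y^2(22-C)^2}+\frac{6.5\,\sigma}{\Delta}<1.\tag{8}
$$

**Lemma 3 (localized band).** *Let $\lambda_+\ge\lambda$, $C>1$, $r=4+\lambda_+(1+C)<\Delta$ and $\sigma\ge\sigma(r)$. Put $\bar e=N+\sigma$ and $z=1+\lambda_+(C-1)$, and suppose $AC>\bar e+2$. Proposition 1(a) applies to the whole band if $L>R$, where*

$$
L=\frac A2\Big(1-\frac{\sigma C^2}{AC-\bar e-2}\Big),\qquad
R=\frac{\sqrt{z^2+z^{-2}+\bar e^2+A^2/2}+\sigma}{z}.\tag{9}
$$

*Under (7), $R$ may be replaced by $1.007$. In either case, $A$ may be replaced throughout by a lower bound.*

The last lemma keeps the second harmonic generated by the self-energy. Define

$$
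p=D^{-1}w,\qquad \bar a=\frac{\lambda|Q'p|}{|p|},\qquad \nu=1-\frac{2+\lambda C}{\min_\beta|E-\mu_\beta|},
$$

$$
\rho_1\ge\bar a|p|^2C^3/\nu,\qquad \rho_2\ge2|p|^2C^2/\nu^2 .
$$

**Lemma 4 (band edge).** *Let $\omega$ be the golden mean, $(\epsilon,0)$ admissible, $\kappa e>0$ and $|e|\ge A+2|\kappa|$. Suppose that $d=\sqrt{A^2+8\kappa e}\le2A$ and $\chi=(A+d)/4\ge4|\kappa|$. Let $m\le AC-\big||e|-2|\kappa|C^2\big|$ and $m_1=m-\rho_1>2+\rho_2$. Then $\mathcal B$ is locally constant and $\mathcal B\ge G-\Lambda$, where*

$$
G=\log\frac{\chi+\sqrt{\chi^2-\kappa^2}}2,\qquad
\Lambda=\log\frac{2m}{m_1+\sqrt{m_1^2-4}}-\frac1{m^2}-\log\Big(1-\frac{\rho_2}{m_1-2}\Big).\tag{10}
$$

## V. Windows and their edges

### A. Complete bands: proof of Theorem 1

Increasing $\Omega$ leaves $A$ fixed, increases $\Delta$ and decreases $\sigma$. Bounds at $\Omega=100$ therefore suffice. Appendix C gives the rules for the molecular enclosures, which hold throughout each listed interval.

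The function $\Phi$ increases with $A$ and $\sigma$ and decreases with $\Delta$. Every row of Table II satisfies the hypotheses of Lemma 2, which proves all AC entries of Table I.

*Table II. Application of Lemma 2. The first row covers all bands, and the others cover bands 1 and 2.*

| $\lambda$ | $A\le$ | $\sigma$ | $\Delta\ge$ | $y$ | $\Phi\le$ |
|---|---|---|---|---|---|
| $(0,1.95]$ | 1.950 | 0.014 | 295 | 20 | 0.987 |
| $[4.2,4.22]$ | 1.778 | 0.119 | 127 | 10 | 0.996 |
| $[4.22,4.28]$ | 1.748 | 0.133 | 123 | 9 | 0.992 |
| $[4.28,4.5]$ | 1.657 | 0.172 | 117 | 8 | 0.975 |
| $[4.5,5]$ | 1.445 | 0.213 | 117 | 7 | 0.867 |
| $[5,5.04]$ | 1.611 | 0.199 | 119 | 7 | 0.984 |
| $[11.85,12]$ | 0.935 | 0.492 | 298 | 5 | 0.965 |
| $[12,12.25]$ | 0.880 | 0.513 | 298 | 5 | 0.973 |

In the fully localized intervals, one level has $v_\alpha^2\ge(1+\bar q)/2$ for some $\bar q>0$. Since $\sum v_\alpha^2=1$, all three bands then have $|q_\alpha|\ge\bar q$. On an interval $[\lambda_-,\lambda_+]$, Lemma 3 is applied with $A=\lambda_-\bar q$. Table III gives $L>R$ in every row.

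*Table III. Application of Lemma 3. The last two rows concern band 3 only, with $q_3\ge\bar q$.*

| $\lambda$ | $\bar q$ | $\Delta_{12}\ge$ | $\Delta_{23}\ge$ | $C$ | $\sigma$ | $L\ge$ | $R\le$ |
|---|---|---|---|---|---|---|---|
| $[3,3.15]$ | 0.754 | 197 | 890 | 4.5 | 0.025 | 1.019 | 1.007 |
| $[6,7]$ | 0.640 | 169 | 320 | 3 | 0.217 | 1.16 | 1.08 |
| $[7,8]$ | 0.720 | 261 | 140 | 3 | 0.150 | 2.06 | 1.09 |
| $[8,9]$ | 0.675 | 311 | 41.5 | 2.2 | 0.405 | 1.27 | 1.21 |
| $[9,9.5]$ | 0.628 | 378 | 57 | 2.5 | 0.319 | 1.85 | 1.14 |
| $[9.5,10.3]$ | 0.490 | 327 | 141 | 3 | 0.359 | 1.17 | 1.06 |
| $[4.2,5.04]$ | 0.917 | – | 676 | 3 | 0.040 | 1.79 | 1.007 |
| $[11.85,12.25]$ | 0.980 | – | 530 | 3 | 0.315 | 5.00 | 1.007 |

For $\lambda\ge14$, Appendix C gives $\bar q=0.539$ and $\Delta\ge18.7\lambda$. Take $\lambda_+=\lambda$, $C=2.5$ and $A=0.539\lambda$. Then $r\le3.79\lambda$, so $\sigma=0.048\lambda$ is allowed. This gives $AC-\bar e-2\ge0.598\lambda$, and hence $L>1.8$ and $R<1.2$. ∎

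### B. Narrowing: proof of Theorem 2

The inner inclusions follow from Theorem 1. For the outer ones, it suffices to find one spectral energy with $\gamma_3>0$ at each of $\lambda=4.10$, $5.12$, $11.67$ and $12.41$. Take the top of the listed band if $\kappa>0$, and its bottom if $\kappa<0$. Condition (7) holds at all four points.

The first step is to enclose this energy. The band bound (B2) gives $|e|\le3.1$. The errors $\rho_1+\rho_2$ evaluated at $C=1$ then give $\|cSc-2\kappa c^2\|<0.01$ at real phase (Appendix B, part 5).

By the sign symmetries in that appendix, assume $a,\kappa>0$. At the band top $F\ge0$. Test this inequality on long truncations of

$$
\psi_m=1+0.5\cos x_m+0.4\cos2x_m+0.3\cos3x_m .
$$

The mean square of $\psi$ is $1.25$. The unnormalized expectations of $T$, $\cos x$ and $\cos2x$ are $1.8844\ldots$, $0.66$ and $0.5375$. Together with (B1), this gives $\kappa e>0$ and

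$$
1.507+0.528A+1.43|\kappa|-0.01\le|e|\le N+2|\kappa|+0.01 .\tag{11}
$$

Thus $2.5\le|e|\le3.1$. This range encloses $\kappa$, $|p|$ and $\bar a$, and Eq. (11) then gives the ranges of $|e|$ in Table IV.

*Table IV. Application of Lemma 4. The entries $A$, $m$ and $G$ are rounded down. The entries $|p|^2$, $\bar a$, $\rho_1$, $\rho_2$ and $\Lambda$ are rounded up.*

| $\lambda$ | 4.10 | 5.12 | 11.67 | 12.41 |
|---|---|---|---|---|
| Band | 1 | 2 | 2 | 1 |
| $A$ | 1.977 | 1.937 | 1.610 | 1.542 |
| $2\lvert\kappa\rvert$ | 0.0907–0.0912 | 0.1623–0.1632 | 0.4282–0.4291 | 0.4941–0.4952 |
| $\lvert e\rvert$ | 2.60–2.92 | 2.63–2.96 | 2.65–3.01 | 2.66–3.04 |
| $10^3\lvert p\rvert^2$ | 0.667 | 1.300 | 1.435 | 1.626 |
| $\bar a$ | 2.09 | 2.40 | 2.81 | 1.80 |
| $C$ | 3.5 | 3 | 2.55 | 2.4 |
| $m$ | 5.11 | 4.31 | 3.87 | 3.50 |
| $\rho_1$ | 0.069 | 0.098 | 0.075 | 0.046 |
| $\rho_2$ | 0.022 | 0.032 | 0.024 | 0.024 |
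| $G$ | 0.043 | 0.064 | 0.057 | 0.060 |
| $\Lambda$ | 0.025 | 0.046 | 0.045 | 0.046 |

Each column satisfies the hypotheses of Lemma 4 and gives $\mathcal B\ge0.012$. Lemma 1 and Proposition 2(a) yield $\gamma_3>0.005$. Subtracting the resulting widths from the projected widths, $1.0475$ and $0.9558$, gives the bounds on $\Gamma_j$. ∎

### C. Large separation: proof of Theorem 3

Fix $C$ with $AC>2(\lambda+4)$ on the whole range. Then $cSc=2\kappa c^2+O(\Omega^{-2})$ with $\kappa=O(\Omega^{-1})$. Lemma 1 gives $\delta=O(\Omega^{-2})$.

Put $f=e-ac$. As in the proof of Lemma 3, $f^{-1}$ contains only negative powers of $Z$, $\mathcal B$ is locally constant, and

$$
\mathcal B=\log\frac A2-2\kappa\operatorname{Re}\tau[(f-T)^{-1}c^2]+O(\Omega^{-2}).
$$

Expand the inverse in powers of $T$. The term with one $T$ is traceless. Terms with two or more have negative degree in $Z$ and are also traceless. Polynomial division gives $\tau(c^2/f)=-e/A^2$ for the remaining term.

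Both parts of Proposition 2 apply, so $\gamma_2>0$, $\widehat\gamma_2>0$ and

$$
\gamma_3-\widehat\gamma_3=\log\frac A2+\frac{2\kappa e}{A^2}+O(\Omega^{-2}).\tag{12}
$$

On the spectrum, one of $\gamma_3$ and $\widehat\gamma_3$ vanishes (Appendix A). This proves Eq. (3).

For $A-2=O(\Omega^{-1})$, the right side of Eq. (12) is $\frac12(A-2+\kappa e)+O(\Omega^{-2})$. Otherwise both expressions have the sign of $A-2$. Proposition 1 then gives the spectral types.

By Appendix B, part 1, the band extremes are $e=\pm e_*+O(|A-2|+\Omega^{-1})$. Localization therefore first appears at $A=2-e_*|\kappa|+O(\Omega^{-2})$. Lemma 2 covers $A\le1$ for large $\Omega$, so no earlier interruption occurs. Linearizing $A$ in $\lambda$ gives Eq. (4). ∎

At the four projected edges, in increasing order, the pairs $(\Omega|\kappa|,|A'|)$ are approximately $(4.56,1.85)$, $(8.26,4.00)$, $(20.9,3.60)$ and $(25.0,4.18)$. Hence

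$$
\Gamma_1\simeq4.5\,e_*/\Omega,\qquad \Gamma_2\simeq11.8\,e_*/\Omega .
$$

The limiting ratio is about $2.6$ and does not depend on the frequency. It lies inside the finite-size bracket $[2.47,3.30]$ of Ref. [8].

## VI. Discussion and conclusions

The two recoveries of the trimer ladder are properties of the infinite coupled system. Each restores purely AC spectrum to two complete bands while the third band stays localized. No asymptotic smallness assumption is needed: the result holds at $\Omega=100$ and at every larger separation.

The narrowing is caused by the residual second harmonic, which tilts the AA threshold into the mobility edge $A+\kappa e=2$ at leading order. This line agrees with the weak-deformation limit of the solvable potential of Ref. [3]. One end of the band localizes before the projected threshold is reached, whichever sign $\kappa$ has. Equation (4) supplies the coefficient for the scaling estimate proposed in Ref. [8].

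The spectral statements hold for almost every phase. At $\Omega=100$ the window edges are bracketed rather than determined, and the intervals omitted from Table I are not fully classified.

## Appendix A: Exponents and spectral type

Two published results are used. The *acceleration* is the right derivative of the sum of the three largest exponents with respect to the imaginary part of the phase. In the first result the phase is normalized to period one and the derivative is divided by $2\pi$.

1. Consider a $3\times3$ block Jacobi operator with Diophantine frequency and constant invertible symmetric hopping. Suppose its analytic Hermitian potential satisfies $V(\theta)=V(-\theta)^T$, and its periodic finite-volume determinants have period $1/3$ in $\theta$. Then for almost every $\theta$ it is localized wherever the third exponent is positive and the acceleration is at most $5$ (Ref. [16], Theorem 1.4).

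2. A positive third exponent together with zero acceleration implies uniform hyperbolicity, and so cannot occur on the spectrum (Ref. [5]; see Ref. [16], Remark 1.5).

By Eq. (5), the acceleration of $H$ is the number of vanishing $\widehat\gamma_j$. Likewise, that of $\widehat H$ is the number of vanishing $\gamma_j$. The second result shows that $\gamma_3\widehat\gamma_3=0$ on the spectrum.

To apply the first result, write the cosine as $\cos6\pi\theta$ and use the frequency $\omega/3$. This gives the required periodicity and triples the acceleration, so an acceleration of at most one is sufficient. This proves Proposition 1(a). Under the hypotheses of (b), it shows that $\widehat H_\varphi$ is localized in the interval for almost every $\varphi$.

It remains to deduce AC spectrum. The argument adapts the duality method of Ref. [18].

**Bloch waves.** Enumerate the normalized dual eigenpairs $(E(\varphi),u_\varphi)$ measurably [19]. By Lusin's theorem, up to a null set, each domain splits into countably many compact sets $\mathcal K$ on which the pair is continuous and $\sum_n\sup_{\mathcal K}|u_\varphi(n)|<\infty$. The sequence

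$$
\psi^{\varphi,\theta}_m=\sum_nu_\varphi(n)\exp[i(\varphi m+nx_m)]
$$

is a bounded solution of $H_\theta\psi=E(\varphi)\psi$.

**Nonzero velocity.** If $2\varphi\notin\vartheta\mathbb Z+2\pi\mathbb Z$, then $\psi$ and $\bar\psi$ have disjoint frequencies and are independent. Since $\gamma_2>0$, they span the central Oseledets space at a typical $\theta$. The Wronskian is nondegenerate on that space, so the conserved current $\operatorname{Im}(\bar\psi_m\cdot\psi_{m+1})$ is nonzero. Averaging it over $m$ gives

$$
J(\varphi)=\sum_n|u_\varphi(n)|^2\sin(\varphi+n\vartheta)\ne0 .
$$

The identity

$$
[E(\varphi')-E(\varphi)]\langle u_{\varphi'},u_\varphi\rangle=\langle u_{\varphi'},(\widehat H_{\varphi'}-\widehat H_\varphi)u_\varphi\rangle
$$

shows that $E$ has derivative $-2J\ne0$ relative to $\mathcal K$. Preimages of null sets are therefore null, and $E$ maps Lebesgue measure on $\mathcal K$ to an AC measure.

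**Spectral measures.** For bounded measurable $g$ on $\mathcal K$, put $\Psi_g^\theta=\int g(\varphi)\psi^{\varphi,\theta}d\varphi$. Parseval's identity for each $n$ gives $\|\Psi_g^\theta\|\le\mathrm{const}\,\|g\|_{L^2}$. Also $H_\theta\Psi^\theta_g=\Psi^\theta_{Eg}$. The spectral measure of $\Psi_g^\theta$ is thus bounded by a multiple of the image of $|g|^2d\varphi$ under $E$, and is AC.

The map $g(\varphi)u_\varphi\mapsto\Psi_g^\theta$ is a multiple of the unitary Aubry transform between the two direct integrals over phase. The vectors $gu$ span the dual spectral subspace of the interval, so their images span the direct one. The direct integral of the singular projections annihilates these images. It therefore vanishes on the interval for almost every $\theta$. ∎

## Appendix B: Derivation of the bounds

### 1. Self-energy and band extremes

Put $\mathsf M=\operatorname{diag}(\Delta_{\alpha\beta}-r)$ and $\mathsf J=\operatorname{sign}(\mu_\alpha-\mu_\beta)$. Then $\operatorname{Re}(\mathsf JF')\ge\mathsf M$. Hence $\|\mathsf M^{1/2}F'^{-1}\mathsf M^{1/2}\|\le1$, which gives $\|S\|\le\sigma(r)$.

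The following AA bound is known [20], and a short proof is included:

$$
\|T+a\cos x\|\le N\qquad(1/4\le\omega\le3/4).\tag{B1}
$$

With $Y=i(U-U^{-1})$ and $V=a\sin x$, comparison of matrix elements gives

$$
(T+a\cos x)^2=N^2-Y^2-V^2-i\cot(\pi\omega)[Y,V].
$$

Now use $\pm i[Y,V]\le Y^2+V^2$ and $|\cot\pi\omega|\le1$.

On the band, $F$ is not invertible at $\epsilon=h=0$. Therefore

$$
|e|\le\|T+a\cos x\|+\sigma(2\lambda+4)\le N+\sigma(2\lambda+4).\tag{B2}
$$

Under (7), $F$ is positive at $e=\lambda+3$ and stays invertible down to the band top. Thus $F\ge0$ at the top, and likewise $F\le0$ at the bottom. The AA spectrum is symmetric, so the band extremes lie within $\sigma(2\lambda+4)$ of $\pm\|T+a\cos x\|$.

### 2. Proof of Lemma 1

At $\epsilon=0$ and $z=\Delta/2$, both $\Delta-r$ and $z-z^{-1}-|e|-A$ exceed $0.395\Delta$.

Write $F_0=e-ac-T_h=-zU(1-X)$. Here $\|X\|<1$, and $X$ contains only negative powers of $U$. Hence $\tau\log|F_0|=h$ and $\|F_0^{-1}\|\le1/(0.395\Delta)$.

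Also $\|S\|\le\sigma(0)/0.395$, so $\|F_0^{-1}\|\|S\|\le\eta=6.5\,\sigma(0)/\Delta$. Since $\tau(c^2)=1/2$, the Cauchy–Schwarz inequality gives $|\tau[(F_0^{-1}cSc)^n]|\le\eta^n/2$. Summing the logarithmic series gives $|\delta|\le-\frac12\log(1-\eta)$.

Finally, $\sigma(0)/\Delta\le\lambda^2/\Delta^2\le1/529$. Local constancy follows from the scaling property. ∎

### 3. Proof of Lemma 2

Under (7), $\sigma(2\lambda+4)\le1.1\sigma$, so (B2) gives $|e|\le3$. Also $\lambda/(\Delta-5)\le1/22$, so $(\epsilon,0)$ is admissible. With $\mathsf G=(D-T)^{-1}$, expand

$$
cSc=\sum_{n\ge2}c\,w^T\mathsf G(\lambda cQ'\mathsf G)^{n-2}w\,c .
$$

Writing out each $c$ splits the $n$th summand into $2^n$ terms. By the weighted bound in part 1, a term of degree $j$ in $Z$ has norm at most $\sigma\,22^{2-n}2^{-n}y^j$.

For $n\ge2$, at most $3/8$ of the terms have $j=1$, and this requires odd $n$. At most $1/4$ have $j=2$, and this requires even $n$. The components of $cSc$ therefore obey the following bounds:

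- Degree $\pm1$ has norm at most $\sigma y^{\pm1}/55$.
- Degree $\pm2$ has norm at most $0.2506\,\sigma y^{\pm2}$.
- Degrees $|j|\ge3$ arise only from $n\ge3$, and together have $2$-norm at most $\sigma C^3/(22-C)$.

The degree-zero component does not depend on $\epsilon$, so it can be estimated at real phase. There the resolvent identity gives

$$
\|S-2\kappa\|\le\frac{\sigma(2+\lambda)}{\Delta-5-\lambda}\le\frac\sigma{15}.
$$

Since $2\kappa c^2=\kappa+\kappa\cos2x$ and $2|\kappa|\le\sigma$, noninvertibility of $F$ gives $|e-\kappa|\le N+17\sigma/30$. The degree-zero part of $F$ thus has $2$-norm at most

$$
\sqrt{(N+\tfrac{17}{30}\sigma)^2+2}+\tfrac{\sigma}{15}\le\sqrt{(N+\tfrac23\sigma)^2+2}.
$$

Different degrees are orthogonal, and concavity of the logarithm gives $\mathcal E\le\log\|F\|_2$. Using $y\ge5$ and Lemma 1,

$$
\exp(2\mathcal B)\le\Phi-6.5\sigma/\Delta<\exp(2\delta).
$$

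Proposition 2(b) now gives $\widehat\gamma_3>0$ and $\gamma_2>0$. ∎

### 4. Proof of Lemma 3

By (B2), $|e|\le\bar e$, and also $A\le\bar e$. The values of $c$ trace an ellipse with foci $\pm1$ and major semiaxis $C$. Hence $f=e-ac$ satisfies $|f|\ge AC-\bar e>2$, and its zero lies inside the ellipse.

Jensen's formula gives $\tau\log|f|=\epsilon+\log(A/2)$. Since $f^{-1}$ contains only negative powers of $Z$, the same value holds for $\tau\log|f-T|$.

Now $\|(f-T)^{-1}\|\le1/(AC-\bar e-2)$ and $\|cSc\|\le\sigma C^2$. It follows that $\mathcal B$ is locally constant and $\exp\mathcal B\ge L$.

The chosen $z$ is admissible with the same bound $r$, and $\mathcal E\le\log\|F\|_2$ gives $\exp\delta\le R$. Alternatively, Lemma 1 gives $\exp\delta<1.007$. Proposition 2(a) applies in either case. A lower bound for $A$ may be used because $L/A$ increases and $R/A$ decreases with $A$. ∎

### 5. Proof of Lemma 4

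The symmetries $Z\to-Z$ and $(Z,U,F)\to(-Z,-U,-F)$ reduce the problem to $a,\kappa,e>0$.

**Reduction to a quadratic.** Put $F_1'=D-\lambda cQ'$. The resolvent identity gives

$$
w^TF_1'^{-1}w-2\kappa=\lambda c\,p^TQ'F_1'^{-1}w,\qquad
S-w^TF_1'^{-1}w=w^TF_1'^{-1}TF'^{-1}w .
$$

Both $F_1'^{-1}w$ and $F'^{-1}w$ have norm at most $|p|/\nu$. Therefore $F=f_1-T-X$ with $\|X\|\le\rho_2$. Here $f_1$ is a function of $c$ satisfying

$$
|f_1-f|\le\rho_1,\qquad f=e-ac-2\kappa c^2 .
$$

**The quadratic on the ellipse.** The roots of $f$ are $c_0=(d-A)/(4\kappa)\ge1$ and $-b$, where $b=\chi/\kappa\ge4$. The identity

$$
|\cos(x+i\epsilon)\mp\cosh\xi|^2=[\cosh(\epsilon+\xi)\mp\cos x][\cosh(\epsilon-\xi)\mp\cos x]
$$

shows that $\log|f|$ is concave in $\cos x$. Its minimum is attained at $c=\pm C$, so $|f|\ge m$. Since $f(C)<0<f(-C)$, only $c_0$ lies inside the ellipse. Jensen's formula gives $\tau\log|f|=\epsilon+G$, and the scaling property makes $\mathcal B$ locally constant.

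**Closed walks.** Expand $\tau\log(1-f_1^{-1}T)$. Odd orders vanish, and order $2j$ is at most $\binom{2j}{j}m_1^{-2j}/(2j)$ in modulus. These bounds sum to $\log[2m_1/(m_1+\sqrt{m_1^2-4})]$.

The second-order term differs by at most $m_1^{-2}-m^{-2}$ from $-I$, where $I$ is the mean of $1/[f(x)f(x+\vartheta)]$. Replacing $f$ by $f_1$ lowers $\tau\log|f|$ by at most $\log(m/m_1)$. Including $X$ costs at most $-\log[1-\rho_2/(m_1-2)]$. Altogether,

$$
\mathcal B\ge G-\Lambda-I .
$$

**Sign of $I$.** Use $1/f=[(c+b)^{-1}-(c-c_0)^{-1}]/d$. The second fraction contains only negative powers of $Z$. With $\zeta=b+\sqrt{b^2-1}$, the first is $(b^2-1)^{-1/2}\sum_n(-\zeta)^{-|n|}(yZ)^n$. Taking constant terms gives

$$
d^2I=\frac{\sum_n\zeta^{-2|n|}\cos n\vartheta}{b^2-1}-\frac2{\sqrt{b^2-1}}\operatorname{Re}\frac1{-b\cos\vartheta-c_0+i\sqrt{b^2-1}\sin\vartheta}.
$$

Put $\xi=-\cos\vartheta-c_0/b$. For the golden mean, $\cos\vartheta=-0.7373\ldots$, and $d\le2A$ gives $c_0/b\le1/3$. Thus $0.404\le\xi\le0.738$, and

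$$
d^2b\sqrt{b^2-1}\;I\le\frac{b^2}{b^2-1}-\frac{2\xi}{\xi^2+\sin^2\vartheta}\le\frac{16}{15}-1.3<0 .
$$

Hence $\mathcal B\ge G-\Lambda$. ∎

## Appendix C: Molecular enclosures

Put $s_\alpha=\lambda-k_\alpha$ and $t_\alpha=17-\lambda-k_\alpha$. The eigenvalue equation gives

$$
k_\alpha-5+\frac{0.36}{s_\alpha}+\frac{2.25}{t_\alpha}=0,\qquad
v_\alpha^{-2}=1+\frac{0.36}{s_\alpha^2}+\frac{2.25}{t_\alpha^2}.\tag{C1}
$$

Table V lists the roots. Each can be checked from the sign change in the first equation.

*Table V. Molecular levels, with errors below $10^{-5}$. The third level is $k_3=22-k_1-k_2$.*

| $\lambda$ | $k_1$ | $k_2$ | $\lambda$ | $k_1$ | $k_2$ |
|---|---|---|---|---|---|
| 1.95 | 1.82999 | 4.90034 | 7 | 4.45303 | 7.12387 |
| 3 | 2.81823 | 4.93753 | 8 | 4.40958 | 8.06576 |
| 3.15 | 2.95427 | 4.94754 | 9 | 4.31295 | 8.52526 |
| 4.10 | 3.74375 | 5.07973 | 9.5 | 4.24112 | 8.15694 |
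| 4.2 | 3.81486 | 5.10527 | 10.3 | 4.08250 | 7.54192 |
| 4.22 | 3.82868 | 5.11077 | 11.67 | 3.63095 | 6.64258 |
| 4.28 | 3.86928 | 5.12811 | 11.85 | 3.55020 | 6.54502 |
| 4.5 | 4.00615 | 5.20342 | 12 | 3.47873 | 6.46782 |
| 5 | 4.23781 | 5.45230 | 12.25 | 3.35112 | 6.34748 |
| 5.04 | 4.25153 | 5.47691 | 12.41 | 3.26392 | 6.27591 |
| 5.12 | 4.27701 | 5.52804 | 14 | 2.19039 | 5.76887 |
| 6 | 4.42853 | 6.21379 | | | |

### 1. Weights and gaps

The Hellmann–Feynman formula gives $|dk_\alpha/d\lambda|\le1$. Thus $s_\alpha$ increases and $t_\alpha$ decreases with $\lambda$. Endpoint values therefore enclose each term of $v_\alpha^{-2}$ on the intervals used. They also enclose the gaps $k_\beta-k_\alpha=s_\alpha-s_\beta=t_\alpha-t_\beta$. Interlacing gives $s_1,t_1>0$ and $s_3,t_3<0$.

Four ranges use additional bounds.

- **$\lambda\le1.95$.** Here $k_2-k_1>-s_2>2.95$ and $k_3-k_2>t_2>10$.

- **The two windows.** Orthogonality gives $1+0.36/(s_1s_2)+2.25/(t_1t_2)=0$. On $[4.2,5.04]$, it follows that $(k_2-k_1)^2\ge4|s_1s_2|>1.17^2$. On $[11.85,12.25]$, it follows that $(k_2-k_1)^2\ge4|t_1t_2|>2.98^2$.

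- **$8\le\lambda\le9$.** The corner entry of $(k-K)^{-1}$ is $0.9/\det(k-K)$. Its residue at $k_2$ has modulus at most $1/2$, so $(k_2-k_1)(k_3-k_2)\ge1.8$. Concavity of $k_1$ gives $k_1\ge4.312$, and hence $2(k_2-k_1)+(k_3-k_2)=22-3k_1\le9.064$. Together these force $k_3-k_2>0.415$.

- **$\lambda\ge14$.** Both $s_2$ and $|t_2|$ increase, so $|q_2|\ge0.539$. Equation (C1) gives $5<k_2<5.82$. Therefore $k_2-k_1>|t_2|\ge\max\{2.768,\lambda-12\}\ge0.187\lambda$, and $k_3-k_2>s_2>0.187\lambda$.

### 2. Residual couplings

The five first-window rows of Table II use

$$
\sigma(5)\le4\lambda_+^2\Big[\frac{v_1^2v_2^2}{\Delta_{12}-5}+\frac{\max\{v_1^2,v_2^2\}\,v_3^2}{\Delta_{23}-5}\Big].
$$

Each weight is bounded as above. The bound $4v_1^2v_2^2\le(1-v_3^2)^2\le0.934$ is used when it is better. The other rows of Table II, and the two band-3 rows of Table III, use $\sigma(r)\le\lambda_+^2/(\Delta-r)$.

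On $[3,3.15]$ and $[14,\infty)$, the bound is $\sigma(r)\le\lambda_+^2(1-\bar q^2)/(\Delta-r)$. On $[6,10.3]$, level 1 carries most of the central weight, and every band satisfies

$$
\sigma(r)\le\lambda_+^2\Big[\frac{1-\bar q^2}{\Delta_{12}-r}+\frac{(1-\bar q)^2/4}{\Delta_{23}-r}\Big].
$$

For Table IV, $Q^2=I$ gives $\bar a^2=A^2+|w|^2\sin^2\phi$, where $\phi$ is the angle between $p$ and $w$.
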